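# Interface Free Energies as Rigorous Estimators of the Critical Points of the Simple Cubic Planar and Heisenberg Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer-matrix estimation of critical points from interface free energies is analyzed without a scaling hypothesis. For the planar and Heisenberg models on helical or periodic $L\times L\times\infty$ bars, we bound the interface free energy from both sides in terms of the bulk correlation length. This yields estimators that converge to the critical point from below, with shift exponent $1/\nu$ whenever $\nu$ exists. For the planar model we prove a criterion independent of size: if the scaled interface free energy of a single periodic bar is at most $1/16$, the infinite system is disordered. As a consequence, the critical interface amplitude and the scaled helicity modulus have explicit positive lower bounds at every size.

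## I. INTRODUCTION

Critical points of three-dimensional lattice models are usually located by extrapolation from small systems. The transfer-matrix version of this procedure goes back to phenomenological renormalization [1]. Nightingale and Blöte [2] applied it to the simple cubic O($n$) models. They computed the dominant eigenvalues of ferromagnetic and antiferromagnetic helical bars and fitted the resulting interface free energy to a scaling form. They obtained $K_c=0.45410(3)$ for $n=2$ and $K_c=0.69291(4)$ for $n=3$. Later simulations gave $0.4541655(10)$ and $0.693002(2)$ [3]; see Ref. [4] for recent work on the planar model.

All these estimates assume finite-size scaling. For the Ising model, rigorous bounds on $K_c$ and scaling relations have appeared recently [5,6]. For continuous spins there are rigorous finite-size criteria, based on correlation inequalities [7,8] or on cluster crossings [9–11], but they involve free or fixed boundaries. The bars of Ref. [2] have no boundary, and the antiferromagnetic one is frustrated. To our knowledge, it has not been shown that their interface free energy determines $K_c$ for $n=2$ or $3$.

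Here we prove that it does. Let $\Sigma_L(K)$ be the interface free energy of a length $L$ of the bar, let $\xi(K)$ be the bulk correlation length, and let $K_c$ be the smallest coupling at which $\xi=\infty$. Throughout, $0.1\le K\le1$; this interval contains both critical points.

**Theorem 1.** *There is a constant $c>0$ such that for $n=2$ and $3$, for helical and periodic bars, and for all even $L\ge8$,*
$$
c\,L^{-16}e^{-4L/\xi}\;\le\;\Sigma_L(K)\;\le\;234\,L^{5}e^{-L/(4\xi)} .\tag{1}
$$

**Theorem 2.** *For $n=2$, suppose that $\Sigma_L(K)\le 1/16$ for one periodic bar with $L\ge3$. Then $K<K_c$ and $\xi(K)\le13L$.*

Theorem 1 combines established tools: the Wolff representation and its monotonicity [9–12], and a Ward identity in the manner of Aizenman and Simon [8]. Theorem 2 removes the powers of $L$ from the criterion, and so reaches the regime in which $L$ and $\xi$ are comparable.

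The proof of Theorem 2 uses the repeated doubling of a nearly pure thermal state. That idea comes from the recent proof of the Haldane gap, which Grover extended to higher dimensions [13]. Such arguments start from information on the entire spectrum, for systems of several shapes. The new step is to show that, in the planar model, two dominant eigenvalues of one bar supply this information.

These results add no digits to the numerical estimates. What they add is a proof of convergence, its rate in terms of $\xi$, and a guarantee on the sign of the error.

The paper is arranged as follows. Section II defines the interface free energy and relates cluster connectivities to $\xi$. Section III proves Theorem 1, and Section IV proves Theorem 2. Section V applies both to the estimation of critical points. Appendix A derives the comparison inequalities for clusters.

## II. INTERFACE FREE ENERGY AND SPIN CLUSTERS

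The spins ${\bf S}_x$ are $n$-component unit vectors, with $n=2$ or $3$. Each bond carries the Boltzmann factor $\exp(K{\bf S}_x\cdot{\bf S}_y)$. We compare the ferromagnet, with partition function $Z$, with a system in which $K$ is replaced by $-K$ on a set of *reversed* bonds. Its partition function is $Z_{\rm rev}$. Three geometries occur.

1. The *helical bar* of Ref. [2], with $L$ even, is ${\mathbb Z}^3$ with periods $(L,-1,0)$ and $(0,L,-1)$. Equivalently, the sites are the integers $i=x_1+Lx_2+L^2x_3$, and $i$ is coupled to $i\pm1$, $i\pm L$ and $i\pm L^2$. All bonds are reversed.
2. The *periodic bar* has periods $(L,0,0)$ and $(0,L,0)$. The reversed bonds form one seam across each transverse direction, so that both directions become antiperiodic.
3. The *cube* is periodic with period $L$ in all three directions. One seam, across direction 1, is reversed.

A closed path is called *odd* if it traverses reversed bonds an odd number of times. In all three cases a path that is already closed in ${\mathbb Z}^3$ is not odd, while a path whose displacement equals the first period is odd.

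We close a bar into a ring of $M$ layers of $L^2$ sites and define
$$
\Sigma_L=\lim_{M\to\infty}\frac LM\ln\frac{Z}{Z_{\rm rev}}=L\ln\frac{\lambda}{\lambda_{\rm rev}} .\tag{2}
$$
Here $\lambda$ and $\lambda_{\rm rev}$ are the dominant eigenvalues of the transfer matrices that add one layer. For the helical bar, $\Sigma_L$ is the scaled interface free energy studied in Ref. [2]. It is a continuous function of $K$.

Write $|x|$ for the maximum norm. Let $G(x)=\langle{\bf S}_0\cdot{\bf S}_x\rangle$ in any infinite-volume limit of even periodic cubes. Reflection positivity [14] represents $G(x)$ as the average of $t^{|x_1|}e^{i(p_2x_2+p_3x_3)}$ over a probability measure with $0\le t\le1$. Together with cubic symmetry, this gives
$$
\frac1\xi=-\lim_{r\to\infty}\frac{\ln G(r,0,0)}r,\qquad G(x)\le e^{-|x|/\xi}.\tag{3}
$$
The mean-field bound [15] and the infrared bound [14] place $K_c$ between $n/6$ and $0.253\,n$.

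Next we introduce Wolff clusters [12]. Given the spins, define bond configurations $\omega^\alpha$, for $\alpha=1,\dots,n$, by opening each bond $xy$ independently with probability
$$
1-\exp[-2K\max(S^\alpha_xS^\alpha_y,0)].
$$
If all absolute values $|S_x^\alpha|$ are fixed, the signs form $n$ independent Ising ferromagnets, and the $\omega^\alpha$ are their Fortuin–Kasteleyn configurations. With reversed bonds present, a bond configuration keeps its weight if it contains no odd closed path, and has weight zero otherwise. This gives the known identity [16]
$$
Z_{\rm rev}/Z=P(\text{no }\omega^\alpha\text{ contains an odd closed path}),\tag{4}
$$
where $P$ refers to the ferromagnet.

Set $a_x=|S^1_x|$ and $\omega=\omega^1$, and write $x\leftrightarrow y$ for a connection in $\omega$. We shall pin spins either to the unit vector ${\bf e}_1$ or to ${\bf e}_2$, never to both in one system. The following rules are derived in Appendix A.

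- **(C1)** Pinning more spins to ${\bf e}_1$ raises the average of every increasing function of $(a,\omega)$.
- **(C2)** Pinning more spins to ${\bf e}_2$ lowers every such average.
- **(C3)** With or without pinning, increasing functions of $(a,\omega)$ are positively correlated.

Let $\Lambda_r(x)$ be the box $\{y:|y-x|\le r\}$, with surface $\partial\Lambda_r(x)$. We omit the argument for $x=0$. Define
$$
\theta_r=P(0\leftrightarrow\partial\Lambda_r)\quad\text{with }\partial\Lambda_r\text{ pinned to }{\bf e}_1,
$$
$$
g_r(y)=\langle S_0^1S_y^1\rangle=\langle a_0a_y{\bf 1}_{0\leftrightarrow y}\rangle\quad\text{with }\partial\Lambda_r\text{ pinned to }{\bf e}_2 .
$$
The first quantity bounds connectivities from above and the second from below. A Ward identity links the two.

Consider the box pinned to ${\bf e}_1$. By (C1), $\langle a_0\rangle\ge\langle a_0^2\rangle\ge1/n$. Hence (C3) gives
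$$
\langle S_0^1\rangle=\langle a_0{\bf 1}_{0\leftrightarrow\partial\Lambda_r}\rangle\ge\theta_r/n .
$$
Now rotate all interior spins infinitesimally in the $(1,2)$ plane in the integral for $\langle S_0^2\rangle$. Only the bonds to the surface change, and one finds
$$
\langle S_0^1\rangle=K\sum_{y\in\partial\Lambda_{r-1}}N_y\langle S_0^2S_y^2\rangle=K\sum_{y\in\partial\Lambda_{r-1}} N_y\,g_r(y).
$$
Here $N_y$ counts the neighbors of $y$ in $\partial\Lambda_r$, and the last step interchanges components 1 and 2. Since $\sum_yN_y=6(2r-1)^2$ and $K\le1$,
$$
\theta_r\le24\,n\,r^2\max_{y\in\partial\Lambda_{r-1}}g_r(y).\tag{5}
$$
By (C2), $g_r(y)\le G(y)/n$. Equation (3) then yields
$$
\theta_r\le24\,r^2e^{-(r-1)/\xi}.\tag{6}
$$

For the opposite inequality, consider an open path from the origin to distance $k(2r+1)$ in a large periodic cube. Put $x_0=0$. For $j<k$, let $x_{j+1}$ be the site that follows the last visit of the path to $\Lambda_{2r}(x_j)$. Then $|x_{j+1}-x_j|=2r+1$, which leaves $24(2r+1)^2+2\le218r^2$ choices per step.

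The boxes $\Lambda_r(x_0),\dots,\Lambda_r(x_{k-1})$ are disjoint, and the center of each is connected to its surface. Pin all these surfaces to ${\bf e}_1$. This makes the $k$ events independent, so by (C1) their joint probability is at most $\theta_r^k$. Thus $G(k(2r+1),0,0)\le n(218r^2\theta_r)^k$. Letting $k\to\infty$ gives
$$
\theta_r\ge\frac{e^{-(2r+1)/\xi}}{218\,r^2}.\tag{7}
$$

Equations (6) and (7) show that $\xi<\infty$ if and only if $218r^2\theta_r<1$ for some $r$. In particular, $K_c$ does not depend on which limit state defines $G$. Since $\theta_r$ is continuous in $K$, the length $\xi$ is bounded near every coupling at which it is finite. We conclude that
$$
\xi(K_c)=\infty,\qquad \xi\ \text{is bounded on }[0.1,K]\ \text{for every }K<K_c.\tag{8}
$$

## III. BOUNDS ON THE INTERFACE FREE ENERGY

In this section $L\ge8$ is even and $M$ is large. Every nonzero period has norm at least $L$. A box with $2r<L$ therefore fits into each of the three geometries without overlapping itself.

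We begin with the upper bound. Take $r=L/2-1$, and let $B_{x\alpha}$ be the event that $\omega^\alpha$ connects $x$ to $\partial\Lambda_r(x)$. If none of these events occurs, every cluster lies inside a box, and there is no odd closed path.

Let $u_{x\alpha}$ be the probability of $B_{x\alpha}$ conditional on all absolute values of spin components. Under this conditioning the $\omega^\alpha$ are independent, and each satisfies the FKG inequality. Equation (4) and Jensen's inequality give
$$
\ln\frac Z{Z_{\rm rev}}\le-\ln\Big\langle\prod_{x,\alpha}(1-u_{x\alpha})\Big\rangle\le-\sum_{x,\alpha}\langle\ln(1-u_{x\alpha})\rangle .
$$
The six bonds at $x$ are all closed with conditional probability at least $e^{-12K}$, so that $u_{x\alpha}\le1-e^{-12}$. On this range, convexity gives $-\ln(1-u)\le13u$. Furthermore, $\langle u_{x\alpha}\rangle\le\theta_r$ by (C1) and the symmetry between components.

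It follows that $\ln(Z/Z_{\rm rev})$ is at most $39\,\theta_r$ per site. Since $r-1\ge L/4$, Eq. (6) gives $\theta_r\le6L^2e^{-L/(4\xi)}$. Multiplication by $L^3$ proves the upper bound in Eq. (1). It also proves the same bound for $\ln(Z/Z_{\rm rev})$ of the cube.

For the lower bound we construct an odd path explicitly. Take $r=\lfloor L/4\rfloor+1$, so that $2r+1\le L$. By Eq. (5) and cubic symmetry there is a site $y\in\partial\Lambda_{r-1}$ with $y_1=r-1$ and
$$
g_r(y)\ge\theta_r/(72r^2).
$$
Put $z=(2r-2,0,0)$, and let $F$ be the event that all of the following connections are present in $\omega$:

1. from $0$ to $y$, inside $\Lambda_{r-1}(0)$;
2. from $z$ to $y$, inside $\Lambda_{r-1}(z)$;
3. from $z$ to $z+y$, inside $\Lambda_{r-1}(z)$;
4. from $2z$ to $z+y$, inside $\Lambda_{r-1}(2z)$;
5. along a fixed path of at most three bonds, from $2z$ to the first period.

The last path exists because $2z=(4\lfloor L/4\rfloor,0,0)$. On $F$ there is an odd closed path.

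We estimate the probability of $F$ in any system in which spins outside the three boxes $\Lambda_r$ and the fixed path may be pinned to ${\bf e}_2$.

Each of the first four connections is a translate or mirror image of the first. By (C2), its probability can only decrease when the surface of the corresponding box $\Lambda_r$ is pinned to ${\bf e}_2$. It is therefore at least $g_r(y)$.

Likewise, a given bond is open with at least the probability it has when all spins other than its endpoints are pinned to ${\bf e}_2$. That probability is a positive continuous function of $K$, and hence exceeds some $c_1>0$ on $[0.1,1]$.

Combining (C3) with Eq. (7), we obtain
$$
P(F)\ge c_1^3\Big(\frac{\theta_r}{72r^2}\Big)^4\ge p:=2c\,L^{-16}e^{-4L/\xi},\tag{9}
$$
with a constant $c>0$. For the cube, Eq. (4) immediately gives
$$
1-Z_{\rm rev}/Z\ge p .\tag{10}
$$

For a bar, take $M=2Lk$ and pin every $2L$-th layer to ${\bf e}_2$. In the helical case a layer is a block of $L^2$ consecutive sites. This cuts the ring into $k$ independent segments.

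The sites involved in $F$ span at most $2r+4\le2L-1$ layers, so each segment accommodates a translate of $F$. By (C2), pinning raises the probability that none of these $k$ translates occurs. Equation (4) then gives $Z_{\rm rev}/Z\le(1-p)^k$, so that $\Sigma_L\ge p/2$. This completes the proof of Theorem 1.

## IV. DOUBLING THE SIZE OF THE PLANAR MODEL

We now take $n=2$ and consider a periodic $L_1\times L_2\times L_3$ lattice with all $L_i\ge3$. Let $Z_i$ be the partition function with direction $i$ made antiperiodic. Let $Z^{(i)}$ be the periodic partition function with $L_i$ doubled. Define
$$
q_i=\tfrac12\,(1-Z_i/Z),\qquad \pi_i=Z^{(i)}/Z^2 .
$$

The transfer matrix $T$ in direction $i$ is positive semidefinite, because the Fourier coefficients of $\exp(K\cos\phi)$ are positive. It commutes with global rotations, whose integer eigenvalue we call the charge. Thus $\rho=T^{L_i}/Z$ is a density matrix with purity ${\rm Tr}\,\rho^2=\pi_i$.

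Antiperiodicity inserts the global spin flip into the trace. Hence $q_i$ is the weight of the odd charges in $\rho$. Reflection of the spins interchanges positive and negative charges, so the positive and the negative odd charges each carry weight $q_i/2$. Consequently,
$$
{\rm Tr}_{\rm odd}\,\rho^2\le q_i^2/2 .\tag{11}
$$

Let a prime denote a quantity of the lattice doubled in direction $i$. We shall derive the three inequalities
$$
2q_i(1-q_i)\le1-\pi_i\le2q_i,\tag{12}
$$
$$
q_l'\le\frac{2q_l(1-q_l)}{\pi_i}\quad(l\ne i),\tag{13}
$$
$$
q_i'\le\frac{q_i^2}{2\pi_i}.\tag{14}
$$
The last one follows from Eq. (11), since $q_i'={\rm Tr}_{\rm odd}\,\rho^2/{\rm Tr}\,\rho^2$.

The other two follow from a loop expansion. Its pairing device is familiar from the counting of Eulerian orientations [17] and from the switching lemma of van Engelenburg and Lis [18].

Expand each Boltzmann factor in powers of $e^{\pm i(\phi_x-\phi_y)}$ and integrate over the angles. The result is
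$$
Z=\sum_j w(j),\qquad w(j)=\prod_e\frac{(K/2)^{j_e}}{j_e!}.
$$
Here $j_e$ is a number of arrows on the directed bond $e$. The sum runs over *balanced* configurations, in which as many arrows enter each site as leave it.

Reversing seam $l$ multiplies $w(j)$ by $(-1)^{c_l(j)}$, where $c_l(j)$ counts the arrows on that seam. Thus $q_l$ is the probability that $c_l$ is odd. This is also the probability that the net flux $W_l$ through the seam is odd.

Consider two independent configurations $j^0$ and $j^1$, and their sum $J$. The product $w(j^0)w(j^1)$ equals $w(J)$ times the number of ways to color the labeled arrows of $J$ with colors 0 and 1 so as to recover $j^0$ and $j^1$. Hence $Z^2$ is the sum of $w(J)$ over balanced $J$ and over colorings in which each color is balanced.

The doubled lattice is a two-sheeted cover of the original one, and it has the same description. Project a configuration to $J$, and color each *end* of each arrow by the sheet in which it lies. The only difference is that the two ends of an arrow on seam $i$ now have different colors.

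Assign to each arrow end a sign:

- $+1$ if it is incoming with color 0, or outgoing with color 1;
- $-1$ otherwise.

Suppose that $J$ has $k_x$ incoming and $k_x$ outgoing ends at $x$. Both colors are balanced at $x$ precisely when $k_x$ of these ends are positive and $k_x$ are negative. In that case there are exactly $k_x!$ ways to pair positive with negative ends.

We may therefore sum over all pairings of the $2k_x$ ends at each site, with weight $\prod_x1/k_x!$, subject to the condition that paired ends have opposite signs. The pairings join the arrows into loops.

In the system of two copies, the two ends of every arrow also have opposite signs. Each loop then admits exactly two sign assignments, which differ by an interchange of the colors along it. Therefore
$$
Z^2=\sum_{J,\ \rm pairings}w(J)\,\frac{2^{\#\,\rm loops}}{\prod_xk_x!}.\tag{15}
$$
Let ${\cal P}$ be the probability measure defined by the terms of this sum.

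In the doubled lattice, the two ends of an arrow on seam $i$ have equal signs. A loop then admits two assignments if it contains an even number of arrows on that seam, and none otherwise. Let $E_i$ be the event that this number is even for every loop. We have shown that
$$
\pi_i={\cal P}(E_i),
$$
and that the projected configuration of the doubled lattice has the distribution of $J$ under ${\cal P}(\,\cdot\,|E_i)$.

Under ${\cal P}$, the number $c_l(J)=c_l(j^0)+c_l(j^1)$ is odd with probability $2q_l(1-q_l)$. For $l\ne i$, seam $l$ of the doubled lattice consists of the two lifts of seam $l$. Thus $q_l'={\cal P}(c_l(J)\text{ odd}\,|E_i)$, which proves Eq. (13).

For $l=i$, an odd value of $c_i(J)$ excludes $E_i$. This proves the first inequality of Eq. (12).

Finally, average $(-1)^{c_i(j^1)}$ over the colorings at fixed loops. If some loop has an odd number of arrows on the seam, its two colorings contribute opposite signs, and the average vanishes. Hence
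$$
1-2q_i=\langle(-1)^{c_i(j^1)}\rangle\le{\cal P}(E_i),
$$
which completes the proof of Eq. (12).

We now apply Eqs. (12)–(14) to a cube, for which all $q_i$ have a common value $q(L)$. Assume that $q=q(L)\le1/15$, and double the three directions in turn. The function $2q(1-q)$ increases on $[0,\frac12]$, so upper bounds can be carried from one step to the next. Table I lists the results.

**TABLE I.** Bounds obtained in the three doublings. The second column is the lower bound, from Eq. (12), on the purity used in that step.

| Lattice after the step | Purity | Bound on $q_1$ | Other bounds needed |
|---|---|---|---|
| $2L\times L\times L$ | $13/15$ | $(15/26)\,q^2$ | $q_2,\,q_3\le0.1436$ |
| $2L\times2L\times L$ | $0.7128$ | $1.619\,q^2$ | $q_3\le0.3451$ |
| $2L\times2L\times2L$ | $0.3098$ | $10.46\,q^2$ | |

The last lattice is again a cube. Thus
$$
q(L)\le\tfrac1{15}\quad\Longrightarrow\quad q(2L)\le11\,q(L)^2 .\tag{16}
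$$
Iteration gives $q(2^kL)\le(11/15)^{2^k}$. On the other hand, Eq. (10) reads $q(2^kL)\ge c\,(2^kL)^{-16}\exp(-4\cdot2^kL/\xi)$ for large $k$. Letting $k\to\infty$, we find $4L/\xi\ge\ln(15/11)$. In other words,
$$
q(L)\le\tfrac1{15}\quad\Longrightarrow\quad\xi\le13L .\tag{17}
$$

It remains to pass from the infinite bar to the cube. We use the inequality of Messager, Miracle-Solé and Pfister [19]. It states that, in a planar model with arbitrary phase shifts $A_{xy}$ on the bonds, $\langle\cos(\phi_x-\phi_y-A_{xy})\rangle$ is at most the value of $\langle\cos(\phi_x-\phi_y)\rangle$ in the unshifted model. It follows that $\ln(Z/Z_{\rm rev})$ is nondecreasing in $K$. The same then holds for $q(L)$ and $\Sigma_L$.

Let $Z_{12}$ be the partition function of the cube with directions 1 and 2 both antiperiodic. In direction 1, it is the trace of a positive semidefinite operator multiplied by the global spin flip. Without the flip this trace is $Z_2$, so that $Z_{12}\le Z_2$. In direction 3, it is the trace of the $L$-th power of the transfer matrix of the reversed bar, so that $Z_{12}\ge\lambda_{\rm rev}^L$.

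Write $\rho_0=\lambda^L/Z$ for the largest eigenvalue of $\rho$. With $q=q(L)$, these two inequalities give
$$
1-2q\ge\rho_0\,e^{-\Sigma_L}.
$$
The even charges have total weight $1-q$. By Eqs. (11) and (12),
$$
\rho_0(1-q)\ge{\rm Tr}_{\rm even}\,\rho^2\ge1-2q-q^2/2 .
$$
If $q=1/15$, the last two relations combine to
$$
e^{-\Sigma_L}\le\frac{(1-2q)(1-q)}{1-2q-q^2/2}=\frac{364}{389},\qquad\text{so that}\quad\Sigma_L>0.066>\tfrac1{16}.\tag{18}
$$

Now suppose that $\Sigma_L(K)\le1/16$. By monotonicity the same holds on $[0,K]$, and by Eq. (18) the value $q=1/15$ is never attained there. Since $q$ is continuous and vanishes at zero coupling, $q<1/15$ on the whole interval.

Equation (17) gives $\xi\le13L$ on $[0.1,K]$, and Eq. (8) then implies $K<K_c$. This proves Theorem 2.

## V. APPLICATIONS

First consider the helical bars of Ref. [2], for either $n=2$ or $n=3$. Define $K_L$ as the smallest solution in $[0.1,1]$ of
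$$
\Sigma_L(K)=L^{-17}.
$$
For large even $L$, Eq. (1) shows that $\Sigma_L$ lies below this threshold at $K=0.1$ and above it at $K_c$. Hence $K_L$ exists, and $K_L<K_c$. Substitution in Eq. (1) gives
$$
\frac{L}{4\ln(234L^{22})}\le\xi(K_L)\le\frac{4L}{\ln(cL)} .\tag{19}
$$
By Eq. (8), $K_L\to K_c$. Neither scaling nor monotonicity in $K$ has been assumed. The second point matters for the Heisenberg model, for which the monotonicity used in Section IV is not available.

For the planar model on periodic bars, the threshold can be any constant $s$ with $0<s\le1/16$. Let $K_L(s)$ be the smallest solution of $\Sigma_L(K)=s$. By Theorem 2, it is a rigorous lower bound on $K_c$ at every size. For large even $L$, the two theorems give
$$
\frac{L}{4\ln(234L^5/s)}\le\xi\big(K_L(s)\big)\le13L ,\tag{20}
$$
so this estimator also converges to $K_c$.

If $\xi=(K_c-K)^{-\nu+o(1)}$ as $K\uparrow K_c$, then Eqs. (19) and (20) imply, for either estimator,
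$$
K_c-K_L=L^{-1/\nu+o(1)} .\tag{21}
$$
The equality of the shift exponent and $1/\nu$, which is part of the scaling assumption in Ref. [2], is thereby derived for these estimators.

Next, consider the planar model at or above $K_c$. Theorem 2, Eq. (17) and monotonicity show that, for every $L\ge3$,
$$
\Sigma_L>\tfrac1{16},\qquad \frac{L\,\Upsilon_L}{k_BT}=\langle W_1^2\rangle\ge q(L)>\tfrac1{15}.\tag{22}
$$
The first inequality refers to the periodic bar. In the second, $\Upsilon_L$ is the helicity modulus of the cube, and we used $W_1^2\ge1$ for odd $W_1$. This is a three-dimensional counterpart of the universal lower bound on the stiffness in two dimensions [20]. The constants are not sharp: the fit of Ref. [2] gives a critical amplitude of about $1.245$ for helical bars.

Reference [2] also discusses the exponential cost of transfer matrices. For the planar model, Eq. (12) allows the frustrated system to be avoided altogether. If
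$$
Z(2L,L,L)\ge0.88\,Z(L,L,L)^2,\tag{23}
$$
then $2q(1-q)\le0.12$. This forces $q<1/15$, and therefore $K<K_c$.

Conversely, $1-\pi_1\le2q\le\ln(Z/Z_1)$. By the upper bound of Section III, the ratio in Eq. (23) exceeds $0.95$ for all even $L\ge C(1+\xi)\ln(2+\xi)$, with a constant $C$.

Miao has shown that the partition function of a planar ferromagnet can be approximated to relative error $\epsilon$, with probability at least $3/4$, in time polynomial in the size of the graph, the sum of the couplings and $1/\epsilon$ (Theorem A.1 of Ref. [21]). The success probability can be raised by repetition. Thus every $K<K_c$ can be verified to be subcritical, at any fixed confidence level, in time polynomial in $1+\xi(K)$.

Finally, we note what has not been proved.

- The constant threshold is established only for the planar model on periodic bars. Equation (15) is specific to two-component spins. For helical bars, and for the Heisenberg model, our threshold decreases with $L$ and is of theoretical interest only.
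- We have not shown that $\Sigma_L(K_c)$ is bounded from above uniformly in $L$.
- Our $K_c$ is the point where $\xi$ diverges. It is a lower bound on the onset of spontaneous magnetization. The two are expected to coincide in three dimensions, but we neither use nor prove this.

## APPENDIX A: COMPARISON INEQUALITIES

Rules (C1)–(C3) are due in essence to Chayes and to Campbell and Chayes [9,10]; see also Lemma 4.2 of Ref. [11]. We include the derivation for completeness.

Add fields $h_x{\bf e}_1+h'_x{\bf e}_2$ with $h_x,h_x'\ge0$. Write ${\bf S}_x=(\sigma_xa_x,\,b_x\boldsymbol\tau_x)$, where $\sigma_x=\pm1$, $b_x=(1-a_x^2)^{1/2}$, and $\boldsymbol\tau_x$ is a unit vector with $n-1$ components. Relative to a product measure, the density of $a$ is proportional to
$$
D(a)={\cal Z}_1(Ka_xa_y;\,h_xa_x)\;{\cal Z}_{n-1}(Kb_xb_y;\,h'_xb_x).
$$
Here ${\cal Z}_k$ is the partition function of the $k$-component ferromagnet with the indicated couplings and fields. Only $k=1$ and $2$ occur. By the Griffiths and Ginibre inequalities [22], all first and second derivatives of $\ln{\cal Z}_k$ with respect to its arguments are nonnegative.

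Regard $a_x$, $h_x$ and $-h'_x$ as the variables. All arguments of ${\cal Z}_1$ are nondecreasing in these variables, and all arguments of ${\cal Z}_{n-1}$ are nonincreasing. Every argument has nonnegative mixed derivatives with respect to distinct variables. By the chain rule, $\ln D$ has nonnegative mixed derivatives as well.

The FKG theorem [23] then shows that increasing functions of $a$ are positively correlated. The derivatives of $\ln D$ with respect to $h_x$ and $-h'_x$ are increasing functions of $a$. Hence averages of increasing functions of $a$ increase with $h_x$ and decrease with $h_x'$.

At fixed $a$, the configuration $\omega$ has the Fortuin–Kasteleyn distribution with couplings $Ka_xa_y$ and fields $h_xa_x$. This distribution has positive correlations, increases stochastically with $a$ and $h$, and does not depend on $h'$. The conditional average of an increasing function of $(a,\omega)$ is therefore an increasing function of $a$ and $h$. Averaging over $a$ gives the required monotonicity, and the law of total covariance gives the positive correlations.

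Pinning is the limit $h_x\to\infty$ or $h'_x\to\infty$ on the chosen sites. The bond probabilities are continuous functions of the spins, so (C1)–(C3) hold in this limit.
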